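\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\oo}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\lc}{\operatorname{LC}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{A short proof of the first variation formula for log-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotem proved that the first variation of the integral at a log-concave
function is represented by its surface area measure exactly when the function
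is essentially continuous. We give a short proof. It compares the maximum of
finitely many translates of the function with the minimum of the opposite
translates, and its only tool beyond basic real analysis and convexity is the
Pr\'ekopa--Leindler inequality.

In an independent second part we shorten the proof of the other main result
of Rotem's paper, the even functional $L^p$ Minkowski theorem for $0<p<1$, and
weaken its moment assumption.
\end{abstract}

\maketitle

\section{The first variation of the integral}\label{sec:intro}

Our subject is the first variation formula of \cite{Rotem2022}. We state it
at the end of this section and prove it in Sections \ref{sec:translations}
and \ref{sec:formula}. Sections \ref{sec:Lp} and \ref{sec:Lp-proof}, which
can be read separately, treat the existence theorem of the same paper.

For convex bodies $K,L\subseteq\RR^n$, the right derivative of the volume
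$|K+tL|$ at $t=0$ is $\int h_L\dd S_K$, where $h_L$ is the support function
of $L$ and $S_K$ is the surface area measure of $K$ (see \cite{Schneider}).
In the functional version of this formula, bodies are replaced by members of
$\lc_n$, the class of functions $f=e^{-\phi}$ with
$\phi:\RR^n\to(-\infty,\infty]$ convex and lower semi-continuous. The support
function of $f$ is the Legendre transform
\[
h_f(\xi)=\phi^*(\xi)=\sup_{x\in\RR^n}\big(\langle x,\xi\rangle-\phi(x)\big),
\]
and the role of $K+tL$ is played by the sup-convolution
\[
\big(f\star(t\cdot g)\big)(x)=\sup_{y\in\RR^n}f(x-ty)\,g(y)^t,\qquad t>0.
\]

\begin{defn}
Let $f=e^{-\phi}\in\lc_n$ satisfy $0<\int f<\infty$.
\begin{enumerate}
\item The first variation at $f$ in the direction $g\in\lc_n$ is
\[
\delta(f,g)=\lim_{t\to0^+}\frac{\int f\star(t\cdot g)-\int f}{t}.
\]
\item The surface area measure $S_f$ is the image of $f\dd x$ under
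$\nabla\phi$.
\item The function $f$ is essentially continuous if its points of
discontinuity form a null set for the Hausdorff measure $\HH^{n-1}$.
\end{enumerate}
\end{defn}

Colesanti and Fragal\`a \cite{CF} showed that $\delta(f,g)=\int h_g\dd S_f$
under smoothness, growth and compatibility assumptions. Cordero-Erausquin and
Klartag \cite{CK} introduced essential continuity, and used optimal transport
to prove a subgradient inequality under this assumption alone. Rotem's
theorem unifies the two results:

\begin{thm}[{\cite[Theorem 1.8]{Rotem2022}}]\label{thm:main}
Let $f,g\in\lc_n$ have finite positive integrals. If $f$ is essentially
continuous, then
\begin{equation}\label{eq:main}
\delta(f,g)=\int h_g\dd S_f,
\end{equation}
where the common value may be $+\infty$. Conversely, if \eqref{eq:main} holds
when $g$ is the indicator of the Euclidean unit ball $B_2^n$, then $f$ is
essentially continuous.
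\end{thm}

The proof in \cite{Rotem2022} first treats the ball, using the divergence
theorem on Lipschitz domains, the co-area formula for BV functions and
Minkowski's polynomiality theorem. It passes to compactly supported $g$ by
differentiating the Legendre transform pointwise, and then to all $g$ by the
Pr\'ekopa--Leindler inequality. In \cite{Rotem2023} this scheme is combined
with an anisotropic co-area formula, which also identifies the boundary term
that appears when $f$ is not essentially continuous. Ulivelli
\cite{Ulivelli} gave another approach for compactly supported functions,
through a weighted Alexandrov lemma in $\RR^{n+1}$. We do not consider the
boundary term here.

Of all these tools we keep only one.

\begin{thm}[Pr\'ekopa--Leindler; see {\cite[Section 7.1]{Schneider}}]
\label{thm:PL}
Let $0<\lambda<1$ and let $u,v,w:\RR^n\to[0,\infty)$ be integrable. If
$u(x)^{1-\lambda}v(z)^\lambda\le w((1-\lambda)x+\lambda z)$ for all $x,z$,
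then $\left(\int u\right)^{1-\lambda}\left(\int v\right)^\lambda\le\int w$.
\end{thm}

The idea is that $f\star(t\cdot g)$ is a supremum of weighted translates of
$f$. Essential continuity makes each translate differentiable in $L^1$ as a
function of $t$, so the maximum of finitely many of them is easy to
differentiate. This gives one inequality in \eqref{eq:main}. The minimum of
the opposite translates loses mass at the same rate as the maximum gains it,
and Theorem \ref{thm:PL} turns this into the other inequality.

Both devices have precedents for sets. Dilations by finite sets were studied
by Kiderlen and Rataj \cite{KR}, and pairing outer with inner parallel bodies
is classical (see Matheron \cite{Matheron} and
\cite[Section 7.5]{Schneider}). Falah and Rotem \cite[Section 2]{FR} use such
a pairing for log-concave functions, taking the first variation formula as an
input.

\section{First variation of a translate}\label{sec:translations}

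We use the following standard facts about $f=e^{-\phi}\in\lc_n$ with
$0<\int f<\infty$. The support $K_f=\overline{\{f>0\}}$ is convex with
non-empty interior, and the boundary of a convex set is Lebesgue null. On
$\inte K_f$ the function $\phi$ is finite, locally Lipschitz and almost
everywhere differentiable. Thus $\nabla f=-f\nabla\phi$ almost everywhere,
where products with $f$ are read as $0$ off the support. Finally,
$f(x)\le Ce^{-c|x|}$ for some $C,c>0$ (see \cite[Lemma 2.5]{CF}).

The next lemma is known: compare \cite[Lemmas 3 and 4]{CK}, whose slicing
argument we repeat, and \cite[Remark 3.3]{Rotem2022}.

\begin{lem}\label{lem:translate}
Let $f\in\lc_n$ satisfy $0<\int f<\infty$. Then $\int|\nabla f|<\infty$. If
$f$ is essentially continuous, then for every $y\in\RR^n$, as $t\to0$,
\[
f(\,\cdot-ty)=f-t\langle\nabla f,y\rangle+o(t)\qquad\text{in }L^1(\RR^n).
\]
\end{lem}

\begin{proof}
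We may take $|y|=1$. On a line $z+\RR y$ with $z\perp y$, the function $f$
first increases and then decreases, so the integral of $|\partial_yf|$ over
this line is at most $2Ce^{-c|z|}$. Hence $\partial_yf\in L^1(\RR^n)$, and
the first claim follows.

If $f$ is essentially continuous, its discontinuities project to a null
subset of $y^\perp$, so $f$ is continuous on almost every such line. There it
is also locally Lipschitz on the interval where it is positive, and therefore
it is the integral of its derivative. Thus for almost every $x$,
\[
\frac{f(x-ty)-f(x)}{t}=-\int_0^1\partial_yf(x-sty)\dd s .
\]
The right hand side tends to $-\partial_yf$ in $L^1$, by the continuity of
translations in $L^1$.
\end{proof}

\section{Finitely many translates and the variation formula}
\label{sec:formula}

Throughout this section $f_t=f\star(t\cdot g)$. We start with the converse,
which is a packing argument.

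\begin{proof}[Proof of Theorem \ref{thm:main}, the converse]
Let $g=\oo_{B_2^n}$ and $K=K_f$. Then $f_t(x)=\sup_{|z-x|\le t}f(z)$, and
\eqref{eq:main} says that $\delta(f,g)=\int|\nabla f|$, a finite number. We
have $f_t\ge f$, and $\liminf_{t\to0^+}(f_t-f)/t\ge|\nabla f|$ wherever $f$
is differentiable. By Fatou's lemma,
$\liminf_{t\to0^+}\frac1t\int_K(f_t-f)\ge\int|\nabla f|$. So \eqref{eq:main}
forces
\[
\int_{\RR^n\setminus K}f_t=o(t).
\]

Fix $\epsilon>0$. Take a maximal family of disjoint open balls of radius $t$
centered in the bounded set $E=\{x\in\partial K: f(x)\ge\epsilon\}$, and let
$N_t$ be their number. On each ball $f_t\ge\epsilon$, and at least half of
each ball lies outside the convex set $K$. Hence $N_tt^n=o(t)$. By
maximality the concentric balls of radius $2t$ cover $E$, and since
$N_tt^{n-1}\to0$ we get $\HH^{n-1}(E)=0$. As $f$ is upper semi-continuous, it
can only be discontinuous at points of $\partial K$ where $f>0$. So $f$ is
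essentially continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, the formula]
Let $y_1,y_2,\ldots$ be the points of $\QQ^n$ at which $g>0$. For $t\in\RR$
put
\[
u_{i,t}(x)=f(x-ty_i)\,g(y_i)^t,\qquad
\ell_i(\xi)=\langle\xi,y_i\rangle+\log g(y_i).
\]
We first check that
\begin{equation}\label{eq:countable}
h_g=\sup_i\ell_i,\qquad\text{and}\qquad
f_t=\sup_iu_{i,t}\ \text{ a.e.\ for each }t>0.
\end{equation}
A log-concave function $w$ that is positive near some point $y'$ has the same
supremum on $\QQ^n$ as on $\RR^n$. Indeed, if $w(y)>0$ and $0<\lambda<1$,
then $w$ is continuous at $(1-\lambda)y+\lambda y'$, and its value there is
at least $w(y)^{1-\lambda}w(y')^\lambda$, which tends to $w(y)$ as
$\lambda\to0$. Apply this to $w(y)=e^{\langle\xi,y\rangle}g(y)$, and to
$w(y)=f(x-ty)g(y)^t$ for $x$ in the convex set $U=\inte K_f+t\inte K_g$.
Since $\partial U$ is null and $f_t=0$ outside $\overline U$, we obtain
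\eqref{eq:countable}.

Write
\[
I=\int f,\qquad A=\int h_g\dd S_f,\qquad A_k=\int\max_{i\le k}\ell_i\dd S_f .
\]
Each $A_k$ is finite because $\int|\xi|\dd S_f=\int|\nabla f|<\infty$, and
$A_k\nearrow A$ by monotone convergence.

\smallskip
\emph{The lower bound.} By Lemma \ref{lem:translate},
$u_{i,t}=f+t\,\ell_i(\nabla\phi)f+o(t)$ in $L^1$ as $t\to0$. Perturbing $k$
functions changes their maximum and their minimum by at most the sum of the
absolute values of the perturbations. Hence for fixed $k$, as $t\to0^+$,
\begin{equation}\label{eq:maxmin}
\int\max_{i\le k}u_{i,t}=I+tA_k+o(t),\qquad
\int\min_{i\le k}u_{i,-t}=I-tA_k+o(t).
\end{equation}
Since $f_t\ge\max_{i\le k}u_{i,t}$ for every $k$, the first expansion gives
\[
\liminf_{t\to0^+}\frac{\int f_t-I}{t}\ge\sup_kA_k=A .
\]
If $A=\infty$ we are done, so assume that $A<\infty$.

\smallskip
\emph{The upper bound.} Let $s,t>0$ and $\lambda=s/(s+t)$, so that
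$(1-\lambda)s=\lambda t$. For all $x,z\in\RR^n$ and all $i$, the
log-concavity of $f$ gives
\[
u_{i,-s}(x)^{1-\lambda}\,u_{i,t}(z)^\lambda
=f(x+sy_i)^{1-\lambda}f(z-ty_i)^\lambda
\le f\big((1-\lambda)x+\lambda z\big).
\]
Choosing the index $i\le k$ that maximizes $u_{i,t}(z)$, we see that
Theorem \ref{thm:PL} applies to $\min_{i\le k}u_{i,-s}$,
$\max_{i\le k}u_{i,t}$ and $f$. For small $s$ its conclusion can be written
as
\[
\frac1I\int\max_{i\le k}u_{i,t}\le
\left(\frac1I\int\min_{i\le k}u_{i,-s}\right)^{-t/s}.
\]
By the second expansion in \eqref{eq:maxmin}, the right hand side tends to
$e^{tA_k/I}$ as $s\to0^+$. Now let $k\to\infty$. By \eqref{eq:countable} and
monotone convergence,
\begin{equation}\label{eq:exp}
\int f_t\le I\,e^{tA/I}\qquad\text{for all }t>0.
\end{equation}
Therefore $\limsup_{t\to0^+}\frac1t\left(\int f_t-I\right)\le A$, and
\eqref{eq:main} follows.
\end{proof}

\begin{rem}
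Since $h_{f_t}=h_f+th_g$, inequality \eqref{eq:exp} is the subgradient
inequality \cite[Theorem 8]{CK} for the pair $f,f_t$. The proof given there
uses the Brenier map and Alexandrov's second derivatives, neither of which is
needed above.
\end{rem}

\section{The even $L^p$ Minkowski problem}\label{sec:Lp}

Minkowski's problem asks which measures arise as surface area measures. For
essentially continuous log-concave functions it was solved in \cite{CK}. In
analogy with Lutwak's definition for bodies \cite{Lutwak}, Rotem defined the
$L^p$-surface area measure of a function with $h_f\ge0$ by
$\dd S_{f,p}=h_f^{1-p}\dd S_f$. He proved the following theorem under the
stronger assumption $\int|\xi|\dd\mu<\infty$ \cite[Theorem 4.8]{Rotem2022}.

\begin{thm}\label{thm:Lp}
Let $0<p<1$, and let $\mu$ be an even finite Borel measure on $\RR^n$ that is
not supported on a hyperplane and satisfies $\int|\xi|^p\dd\mu<\infty$. Then
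there are $c>0$ and an even $f\in\lc_n$, with $0<\int f<\infty$ and
$h_f\ge0$, such that $S_{f,p}=c\mu$.
\end{thm}

We keep the strategy of \cite{Rotem2022}, which is to solve a constrained
extremal problem with a parameter so large that the optimizer has $h_f(0)>0$.
The saving comes from the pointwise bound \eqref{eq:envelope} below. It
replaces the use of the functional Blaschke--Santal\'o inequality. Combined
with epi-convergence, which is used for the same purpose in \cite{FR}, it
also replaces the compactness lemma adapted from \cite{CK}.

\section{A maximizer and its optimality condition}\label{sec:Lp-proof}

Normalize $\mu$ to be a probability measure. An even $f\in\lc_n$ satisfies
$\max f=f(0)$ and $\min h_f=\log f(0)$, so for $a>0$ we may define
\[
\FF_a=\Big\{f\in\lc_n:\ f\text{ is even},\ f(0)\ge1,\
\int h_f^p\dd\mu\le a^p\Big\}.
\]
Every $f\in\FF_a$ has $f(0)\le e^a$.

We use the selection theorem for epi-convergence
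\cite[Propositions 7.2, 7.4 and Theorem 7.6]{RW}. It states that any sequence
$\phi_j:\RR^n\to[-\infty,\infty]$ has a subsequence along which, for some
lower semi-continuous $\phi:\RR^n\to[-\infty,\infty]$ and every $x$,
\begin{enumerate}
\item[(i)] $\liminf\phi_j(x_j)\ge\phi(x)$ for every sequence $x_j\to x$;
\item[(ii)] $\phi_j(x_j)\to\phi(x)$ for some sequence $x_j\to x$.
\end{enumerate}

\begin{prop}\label{prop:max}
If $a$ is large, the integral attains a finite positive maximum on $\FF_a$,
at a function $f$ with $f(0)>1$.
\end{prop}

\begin{proof}
The function $\theta\mapsto\int|\langle\theta,\xi\rangle|^p\dd\mu(\xi)$ is
continuous and positive on the unit sphere. Write its minimum as $2b^p$ with
$b>0$. For $f=e^{-\phi}\in\FF_a$, evenness gives
$|\langle x,\xi\rangle|\le h_f(\xi)+\phi(x)$. Taking $p$-th powers and
integrating in $\xi$ yields $2b^p|x|^p\le a^p+\max(\phi(x),0)^p$. So
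$\phi(x)>b|x|$ whenever $b|x|>a$, and hence
\begin{equation}\label{eq:envelope}
f(x)\le f(0)\,\oo_{\{|x|\le a/b\}}+e^{-b|x|}.
\end{equation}
In particular, members of $\FF_a$ with $f(0)=1$ have integral $O(a^n)$ as
$a\to\infty$. On the other hand $e^{a/2}\oo_{B_2^n}$ has support function
$a/2+|\xi|$, so it belongs to $\FF_a$ for large $a$. Thus for large $a$ any
maximizer has positive integral and $f(0)>1$.

Take a maximizing sequence $f_j=e^{-\phi_j}$ and pass to a subsequence as
above. By (i) and (ii), the limit $\phi$ is even and convex, $\phi\ge-a$ and
$\phi(0)\le0$. Put $f=e^{-\phi}$. By (ii) we have $h_f\le\liminf h_{f_j}$, so
$f\in\FF_a$ by Fatou's lemma. By (i) we have $f\ge\limsup f_j$. Since
\eqref{eq:envelope} provides an integrable majorant for all of $\FF_a$, it
follows that $\limsup\int f_j\le\int f<\infty$.
\end{proof}

We also need one half of \cite[Proposition 5.4]{Rotem2022}; see also
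\cite[Lemma 2.7]{BB}.

\begin{lem}\label{lem:bounded}
Let $f=e^{-\phi}\in\lc_n$ satisfy $0<\int f<\infty$, let $v$ be bounded and
continuous, and put $\phi_t=(h_f+tv)^*$. Then
\[
\liminf_{t\to0^+}\frac{\int e^{-\phi_t}-\int f}{t}\ge\int v\dd S_f .
\]
\end{lem}

\begin{proof}
If $|v|\le M$, then $\phi-tM\le\phi_t\le\phi+tM$. Fix a point $x$ at which
$\phi$ is finite and differentiable, and let $\xi_t$ attain the supremum
defining $\phi_t(x)$ up to an error $t^2$. Since
$h_f(\xi_t)\ge\langle x+z,\xi_t\rangle-\phi(x+z)$, we have
\begin{equation}\label{eq:almost}
\phi_t(x)\le\phi(x+z)-\langle z,\xi_t\rangle-tv(\xi_t)+t^2
\qquad\text{for all }z\in\RR^n.
\end{equation}
Hence $\limsup_{t\to0^+}\langle z,\xi_t\rangle\le\phi(x+z)-\phi(x)$.
Replacing $z$ by $\pm\epsilon z$, dividing by $\epsilon$ and letting
$\epsilon\to0^+$, we find that $\xi_t\to\nabla\phi(x)$. Now \eqref{eq:almost}
with $z=0$ gives $\phi_t(x)\le\phi(x)-tv(\nabla\phi(x))+o(t)$. Since
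$(e^{-\phi_t}-f)/t\ge-Mf$, Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
Take $f$ from Proposition \ref{prop:max}. Then $h_f\ge\log f(0)>0$, and $h_f$
is finite $\mu$-almost everywhere. So $\dd\nu=h_f^{p-1}\dd\mu$ is a finite,
non-zero, even measure.

Let $v$ be even, bounded and continuous with $\int v\dd\nu=0$, and put
$g_t=e^{-(h_f+tv)^*}$. For small $t>0$ we have
$\log g_t(0)=\inf(h_f+tv)>0$ and $h_{g_t}\le h_f+tv$. By the concavity of
$r\mapsto r^p$,
\[
\int h_{g_t}^p\dd\mu\le\int h_f^p\dd\mu+pt\int v\dd\nu\le a^p .
\]
Thus $g_t\in\FF_a$, so $\int g_t\le\int f$, and Lemma \ref{lem:bounded} gives
$\int v\dd S_f\le0$. The same holds for $-v$, so $\int v\dd S_f=0$.

An arbitrary even bounded continuous function differs from such a $v$ by a
constant. Therefore the even measures $S_f$ and $c\nu$, where
$c=\int f/\nu(\RR^n)$, agree on all these functions and must be equal.
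Multiplying by $h_f^{1-p}$, we obtain $S_{f,p}=c\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} R.~J. Berman and B.~Berndtsson, \emph{Real Monge--Amp\`ere
equations and K\"ahler--Ricci solitons on toric log Fano varieties}, Ann.
Fac. Sci. Toulouse Math. 22 (2013), 649--711.

\bibitem{CF} A.~Colesanti and I.~Fragal\`a, \emph{The first variation of the
total mass of log-concave functions and related inequalities}, Adv. Math. 244
(2013), 708--749.

\bibitem{CK} D.~Cordero-Erausquin and B.~Klartag, \emph{Moment measures},
J. Funct. Anal. 268 (2015), 3834--3866.

\bibitem{FR} T.~Falah and L.~Rotem, \emph{On the functional Minkowski
problem}, arXiv:2502.16929.

\bibitem{KR} M.~Kiderlen and J.~Rataj, \emph{Dilation volumes of sets of
finite perimeter}, arXiv:1708.09191.

\bibitem{Lutwak} E.~Lutwak, \emph{The Brunn--Minkowski--Firey theory I: Mixed
volumes and the Minkowski problem}, J. Differential Geom. 38 (1993),
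131--150.

\bibitem{Matheron} G.~Matheron, \emph{La formule de Steiner pour les
\'erosions}, J. Appl. Probab. 15 (1978), 126--135.

\bibitem{RW} R.~T. Rockafellar and R.~J.-B. Wets, \emph{Variational
Analysis}, Springer, 1998.

\bibitem{Rotem2022} L.~Rotem, \emph{Surface area measures of log-concave
functions}, J. Anal. Math. 147 (2022), 373--400; arXiv:2006.16933.

\bibitem{Rotem2023} L.~Rotem, \emph{The anisotropic total variation and
surface area measures}, in Geometric Aspects of Functional Analysis, Lecture
Notes in Math., Springer, 2023; arXiv:2206.13146.

\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski
Theory}, second edition, Cambridge University Press, 2014.

\bibitem{Ulivelli} J.~Ulivelli, \emph{First variation of functional Wulff
shapes}, Adv. Math. 480 (2025), 110529.

\end{thebibliography}

\end{document}
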